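\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\wt}{wt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand*{\level}[1]{\mathcal L_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newtheorem*{MainThm}{Theorem \ref{thm:Main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On quasi-$2$-transitive actions of weakly branch groups}
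\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An action of a group on a set $X$ is quasi-$2$-transitive if it has finitely many orbits on $X^2$. Francoeur proved that branch groups have no such action on an infinite set. We prove that weakly branch groups have no faithful such action, and we bound the kernel from below in a uniform way: if a spherically transitive group of automorphisms of a rooted tree acts with at most $r$ orbits on pairs, then the derived subgroup of the rigid stabiliser of level $n$ acts trivially as soon as $n\geq 6r\log_2(2r)$. No bound linear in $r$ holds in general, but $n\geq r+4$ suffices on the binary tree. As a consequence, the index of a subgroup of a given branch group is bounded in terms of its number of double cosets.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure how transitive an action of a group $G$ on a set $X$ is consists in counting the orbits of $G$ on $X^2$. We call this number the \emph{rank} of the action, whether or not the action is transitive, and we say that the action is \emph{quasi-$2$-transitive} if its rank is finite. Actions that are $2$-transitive, $2$-set-transitive or oligomorphic (see \cite{Cameron90}) all have this property. It also governs the finite presentability of permutational wreath products: de Cornulier \cite{Cornulier06} showed that, for a non-trivial group $W$ and a non-empty $G$-set $X$, the group $W\wr_X G$ is finitely presented if and only if $W$ and $G$ are finitely presented and the action on $X$ is quasi-$2$-transitive with finitely generated stabilisers.

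Many infinite groups have faithful quasi-$2$-transitive actions. For example, Hull and Osin \cite{HullOsin16} proved that countable acylindrically hyperbolic groups with trivial finite radical have faithful actions that are $n$-transitive for every $n$. In the opposite direction, Francoeur \cite{Francoeur21} proved that a \emph{branch group} has no quasi-$2$-transitive action on an infinite set. Branch groups are the spherically transitive groups of automorphisms of rooted trees in which the rigid stabiliser $\rist_G(n)$ of each level has finite index. If one only asks that these subgroups be non-trivial, one obtains the much larger class of \emph{weakly branch groups} (see Definition \ref{defn:Branch}), which contains for instance the Basilica group \cite{GrigorchukZuk02}.

Francoeur's proof uses the finite index assumption twice: to know that proper quotients are virtually abelian, and to find elements of rigid stabilisers with suitable sections. In fact, his statement is false for weakly branch groups. Petschick \cite{Petschick26} recently showed that every group of cardinality at most $2^{\aleph_0}$ is a quotient of a weakly branch group, so some weakly branch groups act $2$-transitively on an infinite set through a quotient. Our first result says that passing to a proper quotient is the only way in which this can happen.

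\begin{thmx}\label{thm:Main}
A weakly branch group has no faithful quasi-$2$-transitive action. More generally, this holds for every group of automorphisms of a rooted tree in which all vertices have non-trivial rigid stabiliser, even if the tree is not locally finite and the group is not spherically transitive.
\end{thmx}

Since proper quotients of branch groups are virtually abelian, Theorem \ref{thm:Main} contains the main theorem of \cite{Francoeur21}. Its weaker consequence that weakly branch groups have no faithful $2$-transitive action is not really new, as it can be obtained by running an argument of Le Boudec, recorded in \cite[Section 2.3]{Francoeur21}, with level stabilisers in place of rigid level stabilisers. Note also that the tree cannot be replaced by an arbitrary action on a Cantor set with non-trivial rigid stabilisers, since Thompson's group $V$ acts faithfully and $2$-transitively on each of its orbits.

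Our second result locates a large part of the kernel of a quasi-$2$-transitive action, in a way that depends neither on the group nor on the tree. We write $\rist'_G(n)$ for the derived subgroup of $\rist_G(n)$, and $\St_G(n)$ for the stabiliser of the $n$\textsuperscript{th} level.

\begin{thmx}\label{thm:Uniform}
Let $G$ be a spherically transitive group of automorphisms of a spherically homogeneous rooted tree, and let $G$ act on a set $X$ with rank at most $r$, where $r\geq 1$ is an integer.
\begin{enumerate}
\item\label{item:General} The subgroup $\rist'_G(n)$ acts trivially on $X$ for all $n\geq 6r\log_2(2r)$.
\item\label{item:Nilpotent} If all the quotients $G/\St_G(n)$ are nilpotent, then $\rist'_G(n)$ acts trivially on $X$ for all $n\geq r+4$.
\end{enumerate}
\end{thmx}

Part \ref{item:Nilpotent} applies to all spherically transitive groups on the binary tree, and it is optimal up to an additive constant (Remark \ref{rem:Binary}). One might expect a linear bound to hold in general, but this is not the case.

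\begin{thmx}\label{thm:Lower}
For every integer $r\geq 16$, there exist a branch group $G$, an action of $G$ of rank at most $r$, and an integer $n>\frac r2\lfloor\log_2\log_2 r\rfloor$ such that $\rist'_G(n)$ acts non-trivially.
\end{thmx}

The best possible bound in Theorem \ref{thm:Uniform}\ref{item:General} thus has order between $r\log\log r$ and $r\log r$. We do not determine it exactly.

Theorem \ref{thm:Uniform} gives new information even for branch groups, including for their actions on finite sets, about which the theorem of \cite{Francoeur21} says nothing.

\begin{corx}\label{cor:Branch}
If a branch group $G$ acts on a set $X$ with rank at most $r$, then
\[|X|\leq r\,[G:\rist_G(n)],\qquad\text{where } n=\lceil 6r\log_2(2r)\rceil.\]
In particular, for each $r$, a finitely generated branch group has only finitely many subgroups with at most $r$ double cosets.
\end{corx}

Following de Cornulier \cite{Cornulier06}, we say that a group has \emph{property $BF$} if each of its subgroups with finitely many double cosets has finite index. For weakly branch groups, we obtain the following.

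\begin{corx}\label{cor:WeaklyBranch}
Let $G$ be a weakly branch group.
\begin{enumerate}
\item The group $G$ has property $BF$ if and only if $G/\rist'_G(n)$ has property $BF$ for every $n\in\N$.
\item If $G$ acts faithfully on a set $X$ and $W$ is a non-trivial group, then $W\wr_X G$ is not finitely presented.
\end{enumerate}
\end{corx}

Our proofs do not rely on the results of \cite{Francoeur21}, and they use neither sections nor prodense subgroups. We only use the fact that the rigid stabilisers of the vertices of a level commute with each other and are permuted by conjugation. The core of the argument is Theorem \ref{thm:Transfer}, valid in any group: if the derived subgroups of such a family act non-trivially in an action of rank $r$, then the action of the group on the family has rank less than $16r^7$.

Several ingredients have earlier sources. The idea of telling double cosets apart by counting vertices of a level comes from \cite[Section 4]{Francoeur21}, although the count we use is a different one, modelled on the weight of a coset of a code. The last step of Proposition \ref{prop:SmallOrbit} is a relative of the classical commutator trick for normal subgroups of branch groups \cite{Grigorchuk00}, which Le Boudec and Matte Bon extended to confined subgroups \cite{LeBoudecMatteBon20}. Matte Bon, Nekrashevych and Zheng \cite{MatteBonNekrashevychZheng26} also constrain actions of branch groups by studying actions of direct products, in their case under the hypothesis that a Schreier graph has more than one end. Apart from de Cornulier's theorem, which is needed for Corollary \ref{cor:WeaklyBranch}, the only external result in our proofs is B.~H.~Neumann's lemma on coverings by cosets.

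In Section \ref{sec:Preliminaries}, we fix notation and establish what we need about double cosets and rooted trees. Section \ref{sec:Families} is devoted to commuting families of subgroups. We deduce Theorems \ref{thm:Main} and \ref{thm:Uniform} and the two corollaries in Section \ref{sec:Proofs}, and we construct the examples of Theorem \ref{thm:Lower} in Section \ref{sec:Examples}.

\section{Preliminaries}\label{sec:Preliminaries}

All actions are on the left. We write $\St_G(x)$ for the stabiliser of a point $x$, and $[a,b]=aba^{-1}b^{-1}$.

\subsection{Coverings by cosets}

We will use the following classical result twice.

\begin{lemma}[{B.~H.~Neumann \cite[\S 4]{Neumann54}}]\label{lemma:Neumann}
If a group is the union of $m$ left cosets of subgroups, where $m$ is finite, then one of these subgroups has index at most $m$.
\end{lemma}

The first application is a form of the separation lemma of Birch, Burns, Oates Macdonald and P.~M.~Neumann \cite{BirchEtAl76}, whose short proof we recall.

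\begin{lemma}\label{lemma:Separation}
Let a group $H$ act transitively on a possibly infinite set $O$, let $F\subseteq O$ be finite, and let $k\in\N$ satisfy $k|F|^2<|O|$. Then there are $h_0,\dots,h_k\in H$ such that the sets $h_0F,\dots,h_kF$ are pairwise disjoint.
\end{lemma}
\begin{proof}
We choose the elements one at a time. Let $E$ be the union of the at most $k$ translates already chosen. The set of $h\in H$ with $hF\cap E\neq\emptyset$ is a union of at most $|E||F|\leq k|F|^2$ left cosets of point stabilisers. These stabilisers have index $|O|>k|F|^2$, so by Lemma \ref{lemma:Neumann} some $h\in H$ lies outside this set.
\end{proof}

\subsection{Rank and bi-index}

The \emph{bi-index} of a subgroup $H\leq G$ is the number of double cosets $HgH$ with $g\in G$. It equals both the number of orbits of $H$ on $G/H$ and the rank of the action of $G$ on $G/H$.

Suppose that $G$ acts on $X$ with rank at most $r$, and let $H=\St_G(x)$ for some $x\in X$. Two points $y,y'\in X$ are in the same $H$-orbit exactly when $(x,y)$ and $(x,y')$ are in the same $G$-orbit. Hence $H$ has at most $r$ orbits on $X$, and in particular its bi-index is at most $r$.

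The next proposition controls a subgroup that almost contains a subgroup of finite bi-index. Its first part is standard (compare \cite[Proposition 2.5]{Francoeur21}).

\begin{prop}\label{prop:Chains}
Let $H\leq G$ have bi-index at most $r$, and let $K\leq G$ be such that $M=[H:H\cap K]$ is finite.
\begin{enumerate}
\item The bi-index of $K$ is at most $rM^2$.
\item If $K=K_n<K_{n-1}<\dots<K_0\leq G$ is a chain of distinct subgroups, then $n+1\leq r(2\log_2M+1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $t_1,\dots,t_M\in H$ such that
\[H=\bigcup_{k}t_k(H\cap K)=\bigcup_k (H\cap K)t_k^{-1}.\]
Each double coset $HgH$ is contained in the union of the $M^2$ sets $Kt_k^{-1}gt_lK$. This proves (1).

For (2), let $\mathcal D_j$ be the set of double cosets of $H$ that meet $K_j$. These sets are non-empty and nested, so at most $r$ of them are distinct. We claim that
\begin{equation}\label{eq:Claim}
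\text{if } i\leq j \text{ and } \mathcal D_i=\mathcal D_j,\text{ then } [K_i:K_j]\leq M^2.
\end{equation}
Since $[K_i:K_j]\geq 2^{j-i}$, the claim implies that the same set occurs for at most $2\log_2M+1$ indices, which gives (2).

To prove \eqref{eq:Claim}, write $A=K_i$ and $B=K_j$. As $\mathcal D_i=\mathcal D_j$ and $H\cap K\leq B$, we have
\[A\subseteq HBH=\bigcup_{k,l}t_kBt_l^{-1}=\bigcup_{k,l}t_kt_l^{-1}\,(t_lBt_l^{-1}).\]
Intersecting with $A$ and applying Lemma \ref{lemma:Neumann}, we find $h\in H$ such that $E=A\cap hBh^{-1}$ has index at most $M^2$ in $A$.

It remains to remove the conjugation. Put $A_k=h^kAh^{-k}$. There is $m\geq 1$ with $h^m\in H\cap K\leq A$, and so $A_m=A_0$. The subgroup $A_0\cap A_1$ contains $E$, so it has finite index in $A_0$. Conjugating, we see that $A_k\cap A_{k+1}$ has finite index in $A_k$ for every $k$. It follows that $A_0\cap\dots\cap A_{k+1}$ has finite index in $A_0\cap\dots\cap A_k$, and therefore that $C=A_0\cap\dots\cap A_m$ has finite index in $A_0$. As $h$ normalises $C$, we have $[A_1:C]=[A_0:C]$. Dividing by $[A_0\cap A_1:C]$ and multiplying by $[A_0\cap A_1:E]$ yields $[A_1:E]=[A_0:E]$. Since $E\leq hBh^{-1}\leq A_1$, we conclude that
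\[[A:B]=[A_1:hBh^{-1}]\leq[A_1:E]=[A_0:E]\leq M^2.\qedhere\]
\end{proof}

\subsection{Weakly branch groups}

We recall the basic definitions, and refer to \cite{BartholdiGrigorchukSunic03} for more background.

A \emph{rooted tree} $T$ is a tree with a distinguished vertex, the root, and $\Aut(T)$ is the group of automorphisms of $T$ fixing the root. The \emph{$n$\textsuperscript{th} level} $\level n$ is the set of vertices at distance $n$ from the root. A vertex $w$ is a \emph{descendant} of $v$, and $v$ is an \emph{ancestor} of $w$, if the geodesic from the root to $w$ contains $v$. We denote by $T_v$ the set of descendants of $v$, which includes $v$, and we call its elements adjacent to $v$ the \emph{children} of $v$. We say that $T$ is \emph{spherically homogeneous} if there are integers $m_n\geq 2$ such that each vertex of $\level n$ has exactly $m_n$ children.

Let $G\leq\Aut(T)$. The group $G$ is \emph{spherically transitive} if it is transitive on each level, and $\St_G(n)$ is the kernel of its action on $\level n$. The \emph{rigid stabiliser} $\rist_G(v)$ of a vertex $v$ consists of the elements of $G$ that fix every vertex outside $T_v$. Such elements also fix $v$. If $u$ and $v$ are distinct vertices of the same level and $g\in G$, then
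\begin{equation}\label{eq:Rist}
g\rist_G(v)g^{-1}=\rist_G(gv)\qquad\text{and}\qquad[\rist_G(u),\rist_G(v)]=1.
\end{equation}
The \emph{rigid stabiliser of the $n$\textsuperscript{th} level} $\rist_G(n)$ is generated by the subgroups $\rist_G(v)$ with $v\in\level n$. It is normal in $G$, and its derived subgroup $\rist'_G(n)$ is generated by the derived subgroups $\rist'_G(v)$ with $v\in\level n$.

\begin{defn}\label{defn:Branch}
Let $T$ be a spherically homogeneous rooted tree. A spherically transitive group $G\leq\Aut(T)$ is \emph{weakly branch} if $\rist_G(n)\neq 1$ for all $n\in\N$, and it is \emph{branch} if $\rist_G(n)$ has finite index in $G$ for all $n\in\N$.
\end{defn}

By \eqref{eq:Rist}, every vertex has non-trivial rigid stabiliser in a weakly branch group. The following well-known observation requires nothing more.

\begin{lemma}\label{lemma:NonAbelian}
Let $T$ be any rooted tree and let $G\leq\Aut(T)$ be such that $\rist_G(v)\neq1$ for every vertex $v$. Then, for every vertex $v$, we have $\rist'_G(v)\neq 1$, and there is $w\in T_v$ such that $\St_G(w)$ is a proper subgroup of $\St_G(v)$.
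\end{lemma}
\begin{proof}
A non-trivial element $a\in\rist_G(v)$ fixes $v$ and moves some $w\in T_v$, so $\St_G(w)$ is a proper subgroup of $\St_G(v)$. Let $b\in\rist_G(w)\leq\rist_G(v)$ be non-trivial. The elements $b$ and $aba^{-1}$ are supported in the disjoint sets $T_w$ and $T_{aw}$, so they are distinct, and $[a,b]\neq1$.
\end{proof}

\section{Commuting families of subgroups}\label{sec:Families}

No tree appears in this section. We work with the following abstraction of \eqref{eq:Rist}.

\begin{defn}
Let $G$ be a group and let $H\leq G$ act on a set $O$. A family $(R_v)_{v\in O}$ of subgroups of $G$ is an \emph{$H$-equivariant commuting family} if $hR_vh^{-1}=R_{hv}$ for all $h\in H$ and $v\in O$, and $[R_u,R_v]=1$ whenever $u\neq v$.
\end{defn}

For $A\subseteq O$, we let $R_A$ be the subgroup generated by the $R_v$ with $v\in A$, so that $R_\emptyset=1$. Each $R_A$ is normal in $R_O$, and hence $R_{A\cup B}=R_AR_B$. If $A$ and $B$ are disjoint, then $R_A$ and $R_B$ commute.

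Until the end of Proposition \ref{prop:SmallOrbit}, we fix an action of a group $G$ on a set $X$, a point $x\in X$ with stabiliser $H$, a \emph{transitive} $H$-set $O$, finite or not, and an $H$-equivariant commuting family $(R_v)_{v\in O}$ of subgroups of $G$. Since $H$ fixes $x$, we have
\begin{equation}\label{eq:Equivariance}
hR_Ax=R_{hA}x\qquad\text{for all }h\in H\text{ and }A\subseteq O.
\end{equation}
We set $Y=R_Ox$, and we define the \emph{weight} of a point $y\in Y$ as
\[\wt(y)=\min\{|A| : A\subseteq O,\ y\in R_Ax\}.\]
This number is finite, because an element of $R_O$ is a product of finitely many elements of the subgroups $R_v$.

\begin{lemma}\label{lemma:Weights}
The set $Y$ is $H$-invariant. If it contains a point of weight $k$, then $H$ has at least $k+1$ orbits on $Y$.
\end{lemma}
\begin{proof}
By \eqref{eq:Equivariance}, the group $H$ preserves $Y$ and the weight. It is therefore enough to show that if some $y\in Y$ has weight $k\geq1$, then some point has weight $k-1$. Choose $A$ with $|A|=k$ and $y\in R_Ax$, and let $v\in A$. We can write $y=ay'$ with $a\in R_v$ and $y'\in R_{A\setminus\{v\}}x$, so $\wt(y')\leq k-1$. If $y'\in R_Bx$, then $y\in R_{B\cup\{v\}}x$, so $k\leq\wt(y')+1$. Thus $\wt(y')=k-1$.
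\end{proof}

The next two lemmas show that, when the weights are bounded and $O$ is large, the effect of an element of $R_v$ on $x$ can be reproduced without using $R_v$. In the first lemma this is done with few other factors, and in the second it is done while avoiding any given small set of factors.

\begin{lemma}\label{lemma:Small}
Suppose that all points of $Y$ have weight at most $\rho\in\N$, and that $|O|>\rho$. For all $v\in O$ and $a\in R_v$, there exists $A\subseteq O\setminus\{v\}$ with $|A|\leq2\rho$ and $ax\in R_Ax$.
\end{lemma}
\begin{proof}
Choose $h_0,\dots,h_\rho\in H$ such that the points $v_i=h_iv$ are distinct, and put $a_i=h_iah_i^{-1}\in R_{v_i}$. These elements commute with each other. The point $y=a_0a_1\cdots a_\rho x$ lies in $R_Cx$ for some $C\subseteq O$ with $|C|\leq\rho$, and there is an index $i$ with $v_i\notin C$. The set $B=C\cup\{v_j : j\neq i\}$ has at most $2\rho$ elements and does not contain $v_i$, and
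\[h_iax=a_ix=\Big(\prod_{j\neq i}a_j\Big)^{-1}y\in R_Bx.\]
By \eqref{eq:Equivariance}, we can take $A=h_i^{-1}B$.
\end{proof}

\begin{lemma}\label{lemma:Avoid}
Suppose that all points of $Y$ have weight at most $\rho\in\N$. If $F\subseteq O$ is a finite set with $\rho|F|^2<|O|$, then $R_Fx\subseteq R_{O\setminus F}x$.
\end{lemma}
\begin{proof}
Assume that some $a\in R_F$ satisfies $ax\notin R_{O\setminus F}x$. By Lemma \ref{lemma:Separation}, there are $h_0,\dots,h_\rho\in H$ such that the sets $F_i=h_iF$ are pairwise disjoint. The elements $a_i=h_iah_i^{-1}\in R_{F_i}$ commute with each other, and by \eqref{eq:Equivariance} we have
\begin{equation}\label{eq:Blocked}
a_ix\notin R_{O\setminus F_i}x\qquad\text{for }0\leq i\leq\rho.
\end{equation}
The point $y=a_0a_1\cdots a_\rho x$ lies in $R_Cx$ for some $C\subseteq O$ with $|C|\leq\rho$, and $C$ is disjoint from at least one of the sets $F_i$. For this index $i$, we have $y\in R_{O\setminus F_i}x$, and also $a_j\in R_{O\setminus F_i}$ for all $j\neq i$. Hence
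\[a_ix=\Big(\prod_{j\neq i}a_j\Big)^{-1}y\in R_{O\setminus F_i}x,\]
contrary to \eqref{eq:Blocked}.
\end{proof}

We now combine the two lemmas by taking a commutator.

\begin{prop}\label{prop:SmallOrbit}
Suppose that all points of $Y$ have weight at most $\rho\in\N$. If, for some $v\in O$, the derived subgroup $R_v'$ does not fix $x$, then $O$ is finite and
\[|O|\leq\rho(2\rho+1)^2.\]
\end{prop}
\begin{proof}
Assume that $|O|>\rho(2\rho+1)^2$, and let $a,b\in R_v$. We will show that $[a,b]\in H$.

By Lemma \ref{lemma:Small}, there are $A\subseteq O\setminus\{v\}$ with $|A|\leq2\rho$ and $c\in R_A$ such that $ax=cx$. The set $F=A\cup\{v\}$ has at most $2\rho+1$ elements, so Lemma \ref{lemma:Avoid} gives $d\in R_{O\setminus F}$ such that $bx=dx$. Both $c^{-1}a$ and $d^{-1}b$ then belong to $H$. As the sets $\{v\}$, $A$ and $O\setminus F$ are pairwise disjoint, the subgroups $\langle a,b\rangle$, $\langle c\rangle$ and $\langle d\rangle$ commute with each other. Consequently,
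\[[a,b]=[c^{-1}a,d^{-1}b]\in H.\]
This shows that $R_v'$ fixes $x$, a contradiction.
\end{proof}

We can now state the main result of this section.

\begin{thm}\label{thm:Transfer}
Let a group $G$ act transitively on a set $\Omega$, let $(R_v)_{v\in\Omega}$ be a $G$-equivariant commuting family of subgroups of $G$, and let $v\in\Omega$. Suppose that $G$ acts on a set $X$ with rank at most $r$, and that $R'_v$ acts non-trivially on $X$.
\begin{enumerate}
\item The action of $G$ on $\Omega$ has rank less than $16r^7$.
\item\label{item:Length} If $\St_G(v)=K_n<K_{n-1}<\dots<K_0\leq G$ is a chain of distinct subgroups, then $n<6r\log_2(2r)$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $x\in X$ not fixed by $R_v'$, and put $H=\St_G(x)$, $K=\St_G(v)$ and $O=Hv$. The family $(R_u)_{u\in O}$ is an $H$-equivariant commuting family. Since $H$ has at most $r$ orbits on $X$, Lemma \ref{lemma:Weights} shows that all points of $R_Ox$ have weight at most $r-1$. By Proposition \ref{prop:SmallOrbit},
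\[M=[H:H\cap K]=|O|\leq(r-1)(2r-1)^2<4r^3.\]
The bi-index of $H$ is at most $r$, so Proposition \ref{prop:Chains} applies. The rank of the action on $\Omega$, which is the bi-index of $K$, is at most $rM^2<16r^7$. For a chain as in (2), we get
\[n<r(2\log_2M+1)<r(6\log_2r+5)<6r\log_2(2r).\qedhere\]
\end{proof}

\begin{rem}
Theorem \ref{thm:Transfer} applies to the coordinate subgroups of a permutational wreath product. It shows that if $W$ is non-abelian and $Q$ acts transitively on $\Omega$, then $W\wr_\Omega Q$ can have a faithful quasi-$2$-transitive action only if the action of $Q$ on $\Omega$ is itself quasi-$2$-transitive.
\end{rem}

\section{Quasi-2-transitive actions of weakly branch groups}\label{sec:Proofs}

We now apply the results of Section \ref{sec:Families} to rigid stabilisers. By \eqref{eq:Rist}, if $G\leq\Aut(T)$, $H\leq G$ and $v$ is a vertex of $T$, then $(\rist_G(u))_{u\in Hv}$ is an $H$-equivariant commuting family.

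\begin{MainThm}
Let $T$ be a rooted tree and let $G\leq\Aut(T)$ be such that $\rist_G(v)\neq1$ for every vertex $v$. Then $G$ has no faithful quasi-$2$-transitive action. In particular, this holds if $G$ is weakly branch.
\end{MainThm}
\begin{proof}
Let $G$ act on a set $X$ with rank at most $r$, where $r\geq 1$, and fix an integer $n\geq6r\log_2(2r)$. Applying Lemma \ref{lemma:NonAbelian} repeatedly, we obtain vertices $v_0,\dots,v_n$ such that $\St_G(v_n)<\dots<\St_G(v_0)$ is a chain of distinct subgroups. By Theorem \ref{thm:Transfer}\ref{item:Length}, applied with $\Omega=Gv_n$, the subgroup $\rist_G'(v_n)$ acts trivially on $X$. This subgroup is non-trivial by Lemma \ref{lemma:NonAbelian}.
\end{proof}

The first part of Theorem \ref{thm:Uniform} is proved in the same way. For the second part, we add the orbits detected by the weight to those detected by a nilpotent quotient.

\begin{proof}[Proof of Theorem \ref{thm:Uniform}]
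Suppose that $\rist_G'(n)$ acts non-trivially on $X$. Then there are $v\in\level n$ and $x\in X$ such that $\rist'_G(v)$ does not fix $x$.

Let $v_k$ be the ancestor of $v$ in $\level k$, for $0\leq k\leq n$. By spherical transitivity, $[\St_G(v_k):\St_G(v_{k+1})]=m_k\geq2$ for $k<n$. Theorem \ref{thm:Transfer}\ref{item:Length}, applied with $\Omega=\level n$, gives $n<6r\log_2(2r)$. This proves \ref{item:General}.

Now assume that the finite group $G/\St_G(n)$ is nilpotent. We must show that $n\leq r+3$. Put $H=\St_G(x)$, $O=Hv$ and $M=|O|$, and consider the family $R_u=\rist_G(u)$ for $u\in O$. Let $\rho$ be the largest weight of a point of $R_Ox$. By Proposition \ref{prop:SmallOrbit}, we have $1\leq M\leq\rho(2\rho+1)^2$, and in particular $\rho\geq1$. We note that
\[\rho(2\rho+1)^2<2^{\rho+5}.\]
Indeed, the left side takes the values $9$, $50$, $147$ and $324$ for $\rho=1,2,3,4$, and for $\rho\geq4$ it is multiplied by at most $605/324<2$ when $\rho$ increases by one. Writing $\lambda(k)$ for the number of prime factors of an integer $k\geq 1$, counted with multiplicity, we deduce that $\lambda(M)\leq\rho+4$.

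Let $J=H\St_G(n)$. As $R_O\leq\St_G(n)$, Lemma \ref{lemma:Weights} shows that $H$ has at least $\rho+1$ orbits on $Jx$. By nilpotency, there is a chain $J=J_0<J_1<\dots<J_l=G$ in which every index is prime, so that $l=\lambda([G:J])$. Since $H\leq J$, the sets $J_{i+1}x\setminus J_ix$ are non-empty and $H$-invariant. Therefore,
\[r\geq\rho+1+l.\]
On the other hand, $Jv=Hv$, so the integer $[G:J]\,M=[G:J\cap\St_G(v)]$ is a multiple of $[G:\St_G(v)]=m_0m_1\cdots m_{n-1}$. It follows that $l+\lambda(M)\geq n$. Combining these inequalities, we obtain
\[r\geq\rho+1+n-(\rho+4)=n-3.\qedhere\]
\end{proof}

It remains to derive the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:Branch}]
Let $N=\rist_G(n)$. By Theorem \ref{thm:Uniform}, the image of $N$ in $\Sym(X)$ is abelian. The sum of the ranks of the actions of $G$ on its orbits is at most $r$, so it suffices to prove that a $G$-orbit $Gx$ of rank $r_0$ has at most $r_0[G:N]$ points.

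Put $H=\St_G(x)$. As $N$ acts through an abelian group, $H\cap N$ fixes $Nx$ pointwise. The set $Nx$ is thus a union of at most $r_0$ orbits of $H$, each of size at most $[H:H\cap N]=[HN:N]$. Since $Gx$ is the union of $[G:HN]$ translates of $Nx$, we get
\[|Gx|\leq[G:HN]\,r_0\,[HN:N]=r_0[G:N].\]

In particular, the subgroups of $G$ of bi-index at most $r$ have bounded index. If $G$ is finitely generated, there are only finitely many such subgroups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:WeaklyBranch}]
Taking preimages under a quotient map preserves both the index and the bi-index of subgroups, so property $BF$ passes to quotients. Conversely, let $H\leq G$ have finite bi-index. By Theorem \ref{thm:Uniform}, applied to $G/H$, the subgroup $H$ contains $\rist'_G(n)$ for some $n$. If $G/\rist'_G(n)$ has property $BF$, it follows that $H$ has finite index. This proves (1).

For (2), if $W\wr_XG$ were finitely presented, then the action of $G$ on $X$ would be quasi-$2$-transitive by the theorem of de Cornulier \cite{Cornulier06} stated in the introduction. This contradicts Theorem \ref{thm:Main}.
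\end{proof}

\section{Sharpness of the bounds}\label{sec:Examples}

We first record two simple examples on the binary tree.

\begin{rem}\label{rem:Binary}
Let $G$ be the full automorphism group of the binary rooted tree, and let $r\geq3$. The action of $G$ on $\level{r-1}$ has rank $r$, since the orbit of a pair is determined by the level of its last common ancestor. The rigid stabiliser of a vertex of $\level{r-3}$ induces the dihedral group of order $8$ on its four descendants in $\level{r-1}$, so $\rist'_G(r-3)$ acts non-trivially. Hence $r+4$ cannot be replaced by $r-3$ in Theorem \ref{thm:Uniform}\ref{item:Nilpotent}.
\end{rem}

\begin{rem}
One cannot replace $\rist'_G(n)$ by $\rist_G(n)$ in Theorem \ref{thm:Uniform}. Let $G$ be the branch group of finitary automorphisms of the binary tree, that is, of automorphisms that switch the labels of the two children at only finitely many vertices. The parity of the number of these vertices defines a homomorphism $G\to\Sym(2)$. This is an action of rank $2$ in which every $\rist_G(n)$ acts non-trivially.
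\end{rem}

We finish with the examples that rule out a linear bound in general. They rest on the fact that the additive group of a field of order $2^s$ has a chain of subgroups of length $s$, while the multiplicative group permutes its non-zero elements transitively.

\begin{prop}\label{prop:Example}
Let $s\geq2$ and $d\geq1$ be integers, and let $q=2^s$. There exist a branch group $G$ and an action of $G$ of rank at most $d+2^{q-1}$ in which $\rist'_G(sd+1)$ acts non-trivially.
\end{prop}
\begin{proof}
Let $\F$ be the field with $q$ elements, and let $P$ be the group of all permutations of $\F^d$ of the form
\[(z_1,\dots,z_d)\longmapsto\big(z_1+c_1,\ z_2+c_2(z_1),\ \dots,\ z_d+c_d(z_1,\dots,z_{d-1})\big),\]
where the $c_j\colon\F^{j-1}\to\F$ are arbitrary functions. This is an iterated wreath product of $d$ copies of $(\F,+)$, so it is a finite $2$-group. It is transitive on $\F^d$ and normalised by scalar multiplication. Let $Q=P\rtimes\F^\times$.

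The group $Q$ has at most $d$ orbits on pairs of distinct points of $\F^d$. Indeed, suppose that $z$ and $z'$ first differ in coordinate $i$. A translation sends $(z,z')$ to a pair $(0,u)$ with $u_1=\dots=u_{i-1}=0$ and $u_i\neq0$. For $j>i$, let $c_j$ take the value $-u_j$ at $(u_1,\dots,u_{j-1})$ and vanish elsewhere, and let $c_j=0$ for $j\leq i$. The corresponding element of $P$ fixes $0$ and sends $u$ to $u_ie_i$, where $e_i$ is the $i$\textsuperscript{th} standard basis vector. Multiplying by $u_i^{-1}$, we reach the pair $(0,e_i)$.

Let $Q$ act on $\Lambda=\F^\times\times\F^d$ by
\[(p,\alpha)\cdot(\mu,z)=(\alpha\mu,\ p(\alpha z)).\]
This action is faithful and transitive, and the stabiliser of $(1,0)$ is $\St_P(0)$, which has index $2^{sd}$ in the $2$-group $P$. Setting $n=sd+1$, we can therefore choose a chain
\[Q=K_0>K_1=P>K_2>\dots>K_n=\St_P(0)\]
in which the first index is $q-1\geq3$ and the others are equal to $2$. The left cosets of the subgroups $K_k$, ordered by reverse inclusion, form a finite rooted tree on which $Q$ acts, with $k$\textsuperscript{th} level $Q/K_k$. We identify its last level with $\Lambda$. Attaching a copy of the infinite ternary rooted tree to each vertex of $\Lambda$, we obtain a spherically homogeneous rooted tree $T$.

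Let $A$ be the full automorphism group of the ternary rooted tree, and let $G=A^\Lambda\rtimes Q\leq\Aut(T)$. This group is spherically transitive. We have $\rist_G(n)=A^\Lambda$, and $\rist_G(n+k)$ contains $\St_A(k)^\Lambda$ for all $k\in\N$. Thus all rigid level stabilisers have finite index, and $G$ is a branch group.

Let $X$ be the set of all subsets of $\level{n+1}$ obtained by choosing a point $z\in\F^d$, which we call the base point, and then one child of each of the vertices $(\mu,z)$ with $\mu\in\F^\times$. The group $G$ acts on $X$. The subgroup $A^\Lambda$ induces $\Sym(3)^\Lambda$ on $\level{n+1}$, so $\rist_G'(n)$ induces $\Alt(3)^\Lambda$ and acts non-trivially on $X$.

Let us count the orbits of $G$ on $X^2$. If $z\neq z'$, then $A^\Lambda$ is transitive on the pairs with base points $(z,z')$. Pairs with distinct base points therefore form at most $d$ orbits. A pair with equal base points can be moved to a pair whose base points are both $0$. Since $\Sym(3)$ is $2$-transitive, the $A^\Lambda$-orbit of such a pair is determined by the set of $\mu\in\F^\times$ for which the two chosen children of $(\mu,0)$ coincide. This accounts for at most $2^{q-1}$ further orbits.
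\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lower}]
Take $s=\lfloor\log_2\log_2r\rfloor\geq2$ and $d=\lceil r/2\rceil$ in Proposition \ref{prop:Example}. Then $2^q\leq r$, so the rank is at most $d+2^{q-1}\leq\lceil r/2\rceil+\lfloor r/2\rfloor=r$, while $n=sd+1>\frac r2\lfloor\log_2\log_2r\rfloor$.
\end{proof}

\end{document}
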